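\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\P{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\Pn}{\mathcal P_n}
\newcommand{\Bn}{\mathcal B_n}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\vep}{\varepsilon}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Leb}{\mathsf{Leb}}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\LB}{L_{k,n}^{\mathsf B}}
\newcommand{\Lt}{\widetilde L_{k,n}}

\begin{document}

\title[Large deviations for $k$-nearest neighbor balls under any density]
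{Large deviations for the volume of $k$-nearest neighbor balls under an arbitrary density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60F10. Secondary 60D05, 60G55, 60G70}
\keywords{Large deviation principle, moderate deviations, $k$-nearest neighbor ball, inhomogeneous Poisson process, Gumbel law}

\begin{abstract}
We prove a large deviation principle for the point process that records the centers and probability contents of the large $k$-nearest neighbor balls of a Poisson or binomial sample. Nothing is assumed about the density of the sample. This settles the inhomogeneous case left open by Hirsch, Kang and Owada. Under a mild condition on the density, $k$ may also grow at any rate below that of the centering term. Examples show that this growth rate is optimal, that unbounded $k$ requires some condition on the density, and that the principle can fail for singular distributions. The same method gives moderate deviations on the whole intermediate range, and large deviations for Euclidean volumes and low-degree vertices in inhomogeneous geometric graphs. It also shows that the Gumbel law for the largest ball holds for every density, as conjectured by Gy\"orfi, Henze and Walk.
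\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large $k$-nearest neighbor balls of a random sample that need not be uniform. Let $d\ge1$, and let $\X$ be either $\R^d$ with the Euclidean metric or the flat torus $\T^d=\R^d/\mathbb Z^d$. We write $\dist$ for the metric, $B_r(x)$ and $B_r^\circ(x)$ for the closed and open balls, and $\theta_d$ for the volume of the unit ball in $\R^d$. For a finite set $\omega\subset\X$ and $x\in\omega$, let
$$
R_k(x,\omega):=\inf\big\{r>0:\ |\omega\cap B_r(x)\setminus\{x\}|\ge k\big\}.
$$
If $|\omega|\le k$, this distance is infinite, and all sums over $x\in\omega$ below are then taken to be zero.

Let $\mu$ be a probability measure on $\X$ with Lebesgue density $f$. Let $\Pn$ be a Poisson process with intensity measure $n\mu$, and let $\Bn=\{X_1,\dots,X_n\}$ be an i.i.d.\ sample from $\mu$. Given centering terms $a_n\to\infty$, we study
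\begin{equation}\label{e:L}
L_{k,n}:=\sum_{X\in\Pn}\delta_{(X,\ n\mu(B_{R_k(X,\Pn)}(X))-a_n)}
\end{equation}
and the process $\LB$ obtained by writing $\Bn$ in place of $\Pn$. The number of marks of order one is governed by
\begin{equation}\label{e:bn}
b_n:=\frac{n\,a_n^{k-1}e^{-a_n}}{(k-1)!}.
\end{equation}

When $b_n$ has a finite positive limit, one expects a Poisson limit. Such results go back to the uniform case in \cite{penrose97}. For non-uniform samples they are proved in \cite{GHW,CHO,otto,BSY} under restrictions on $f$, such as positive upper and lower bounds. Gy\"orfi, Henze and Walk \cite[Remark 1]{GHW} conjectured, for $k=1$, that no restriction is necessary.

When $b_n\to\infty$, Hirsch, Kang and Owada \cite[Theorem 2.1]{HKO} proved a large deviation principle (LDP) with a relative entropy as rate function. Their theorem is for fixed $k$ and the uniform distribution on $\T^d$. Its proof cuts the torus into identically distributed blocks, and they left the inhomogeneous case as an open problem. The block method has since been carried over to hyperbolic space \cite{HOOT} and to component counts in dense geometric graphs \cite{HO}, and lower tails of more general functionals are treated in \cite{HW}. All of these works assume a homogeneous input. Moderate deviations are known for stabilizing functionals in the thermodynamic regime \cite{BESY,ERS} and for component statistics in the sparse regime \cite{ST}.

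Our main result, Theorem \ref{t:LDP}, is that for bounded $k$ the LDP holds for \emph{every} density. Thus $f$ may be unbounded, nowhere continuous, or supported on a set with empty interior, and its tails may be arbitrarily heavy. For a large class of densities, the theorem also allows any $k=k_n=o(a_n)$; this is new for the uniform distribution as well. Theorem \ref{t:sharp} shows that these hypotheses are close to necessary. The problem of \cite{HKO} can also be read with the Euclidean volume in place of the $\mu$-content in \eqref{e:L}. Then the speed and the rate function change, and we describe them in Theorem \ref{t:eucl}.

The proofs use no blocks. We insert the $k$-nearest neighbor balls into the Laplace functional one at a time, \emph{in order of decreasing radius}. The cone argument of Stone \cite{stone} shows that each ball meets only $O(k)$ earlier ones, whatever $\mu$ is. This leads to a non-asymptotic comparison with the Laplace functional of a Poisson process (Proposition \ref{p:main}). The error is the integral of a bounded local quantity, which vanishes in the limit at almost every point by Lebesgue's differentiation theorem. The idea of adding events successively and separating each from its neighbors is familiar from the proof of Janson's inequality by Boppana and Spencer \cite{BS}. To pass to binomial input, we use the Poisson sandwich of \cite{HKO} and a disjointness bound in the manner of Erd\H os and Tetali \cite{ET}.

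Section \ref{sec:LDP} states the results for $b_n\to\infty$. Section \ref{sec:M0} treats bounded $b_n$ and confirms the conjecture of \cite{GHW}. Section \ref{sec:proofs} contains all proofs.

\section{Large deviation principle}\label{sec:LDP}

Throughout, $a_n\to\infty$ and $a_n=o(n)$, and $k=k_n\ge1$ may depend on $n$. We fix $s_0\in\R$ and restrict all point processes to $E_0:=\X\times[s_0,\infty)$. Let $M_+(E_0)$ be the space of finite measures on $E_0$, and write $\rho(g)=\int g\dif\rho$. The \emph{$\tau$-topology} is generated by the maps $\rho\mapsto\rho(g)$ with $g$ bounded and Borel, so it is finer than the weak topology. Large deviation bounds refer to sets in the $\sigma$-field generated by these maps. Define
$$
\pi(\mathrm dx,\mathrm du):=\mu(\mathrm dx)\,e^{-u}\one\{u\ge s_0\}\dif u .
$$
For $\rho,\rho_0\in M_+(E_0)$, put
$$
H(\rho\,|\,\rho_0):=\int_{E_0}\log\frac{\mathrm d\rho}{\mathrm d\rho_0}\dif\rho-\rho(E_0)+\rho_0(E_0)\quad\text{if }\rho\ll\rho_0,
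$$
and $H(\rho\,|\,\rho_0):=\infty$ otherwise. The normalization in \cite{HKO} is equivalent, with the factor $1/(k-1)!$ placed in $\pi$ rather than in $b_n$.

One definition is needed for unbounded $k_n$. Set $r_0:=\infty$ on $\R^d$ and $r_0:=1/13$ on $\T^d$, so that $B_{3r}(x)$ is isometric to a Euclidean ball for $r\le r_0$. Call $B_r(x)$ \emph{$\kappa$-flat} if $r\le r_0$ and, for some $c>0$, we have $c\le f\le\kappa c$ almost everywhere on $B_{3r}(x)$. Call $f$ \emph{tame} if there are $\kappa\ge1$ and $\alpha>0$ such that, as $t\downarrow0$, every point outside a set of $\mu$-measure $O(t^\alpha)$ is the center of a $\kappa$-flat ball of $\mu$-measure at least $t$.

A density is tame if it is bounded away from $0$ and $\infty$ on $\T^d$, or on a bounded Lipschitz domain outside which it vanishes. A H\"older continuous density on $\R^d$ with a finite moment of positive order is also tame. Indeed, a point with $f(x)\ge s$ is the center of a $3$-flat ball whose measure is at least a power of $s$, while $\mu(f<s)$ is at most a positive power of $s$.

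We work under either of two conditions.
\begin{itemize}
\item[(A)] The sequence $(k_n)$ is bounded, and $f$ is an arbitrary density.
\item[(B)] $k_n=o(a_n)$, and $f$ is tame.
\end{itemize}

\begin{theorem}\label{t:LDP}
Assume {\rm(A)} or {\rm(B)}, and let $b_n\to\infty$. Then $(L_{k,n}/b_n)_{n\ge1}$ and $(\LB/b_n)_{n\ge1}$ satisfy the LDP on $M_+(E_0)$ in the $\tau$-topology, with speed $b_n$ and good rate function $H(\cdot\,|\,\pi)$.
\end{theorem}

For fixed $k$, the assumption $a_n-\log n-(k-1)\log\log n\to-\infty$ of \cite{HKO} gives $b_n\to\infty$, so their entire range of centering terms is covered. Next we treat all scales between the standard deviation and the mean.

\begin{theorem}\label{t:MDP}
In the setting of Theorem \ref{t:LDP}, let $c_n/\sqrt{b_n}\to\infty$ and $c_n/b_n\to0$. Then $(L_{k,n}-\E L_{k,n})/c_n$ and $(\LB-\E L_{k,n})/c_n$ satisfy the LDP on the finite signed measures on $E_0$ in the $\tau$-topology, with speed $c_n^2/b_n$. The rate function is $\frac12\int(\mathrm d\rho/\mathrm d\pi)^2\dif\pi$ if $\rho\ll\pi$, and $\infty$ otherwise.
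\end{theorem}

The intensity measure of $L_{k,n}$ has the same form for every $\mu$ that gives zero mass to all spheres. One might therefore hope for Theorem \ref{t:LDP} to hold for all such $\mu$ and for all slowly growing $k_n$. Both hopes are false. Below, ``the LDP'' means the conclusion of Theorem \ref{t:LDP} for $L_{k,n}/b_n$. Where it fails, it already fails in the weak topology.

\begin{theorem}\label{t:sharp}
In parts $(i)$ and $(ii)$, let $b_n\to\infty$ and $k_n\le b_n$.

\noindent$(i)$ For the uniform distribution on $\T^d$ or on $[0,1]^d\subset\R^d$, the LDP holds if and only if $k_n=o(a_n)$.

\noindent$(ii)$ The LDP holds for every density on $\R^d$ if and only if $(k_n)$ is bounded.

\noindent$(iii)$ There is a probability measure $\mu$ on $\R^2$, giving zero mass to every circle, and a sequence $(a_n)$ such that, for every fixed $k\ge1$, we have $b_n\to\infty$ but the LDP fails.
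\end{theorem}

We do not determine what replaces the relative entropy in the cases of failure.

Finally, we measure the balls by their Euclidean volume. On $\T^d$, let
$$
\Lt:=\sum_{X\in\Pn}\delta_{(X,\ n\theta_dR_k(X,\Pn)^d-a_n)},
$$
again restricted to $E_0$, and let $T_{k,n}:=\Lt(E_0)$. When $|\Pn|>k$, this is almost surely the number of vertices of degree less than $k$ in the geometric graph on $\Pn$ with radius $((a_n+s_0)/(n\theta_d))^{1/d}$. Put $\beta_n:=\E T_{k,n}$, and let $\sigma_n$ be the marginal of $\E\Lt/\beta_n$ on $\T^d$.

\begin{theorem}\label{t:eucl}
Let $f$ be bounded away from $0$ and $\infty$ on $\T^d$. Assume $k_n=o(a_n)$ and $\beta_n\to\infty$.

\noindent$(i)$ The sequence $(T_{k,n}/\beta_n)_{n\ge1}$ satisfies the LDP on $[0,\infty)$ with speed $\beta_n$ and rate function $x\log x-x+1$.

\noindent$(ii)$ Let $f$ be continuous with minimum $f_0$. Then $\beta_n=ne^{-(f_0+o(1))a_n}$, and every weak limit point $\sigma$ of $(\sigma_n)$ is carried by $\{f=f_0\}$. Along any subsequence on which $\sigma_n\to\sigma$, the measures $\Lt/\beta_n$ satisfy the LDP in the weak topology, with speed $\beta_n$ and rate function
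$$
H\big(\cdot\ \big|\ \sigma\otimes f_0e^{-f_0(u-s_0)}\dif u\big).
$$
Both parts remain true, with the same $\beta_n$ and $\sigma$, for binomial input.
\end{theorem}

For $f\equiv1$ and fixed $k$, this recovers \cite[Theorem 2.1]{HKO}. If $f$ has a unique minimizer $x_0$, then $\sigma=\delta_{x_0}$ and no subsequence is needed. For nonconstant continuous $f$ we have $f_0<1$, so the speed is of larger order than $b_n$.

\section{Poisson limit and rare events}\label{sec:M0}

The estimate behind Theorem \ref{t:LDP} does not require $b_n\to\infty$. It therefore covers the two remaining regimes as well.

\begin{theorem}\label{t:poisson}
$(i)$ Assume {\rm(A)} or {\rm(B)}, and let $b_n\to b\in(0,\infty)$. Then $L_{k,n}$ and $\LB$ converge in distribution to a Poisson process with intensity measure $b\pi$.

\noindent$(ii)$ Assume {\rm(A)}, and let $b_n\to0$. Then, in total variation,
$$
b_n^{-1}\,\P\big(L_{k,n}\in\cdot\,,\ L_{k,n}(E_0)\ge1\big)\to\int_{E_0}\one\{\delta_{(x,u)}\in\cdot\}\,\pi(\mathrm dx,\mathrm du).
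$$
\end{theorem}

Part $(ii)$ is a version, for arbitrary densities, of the $\mathcal M_0$-limit in \cite[Theorem 3.1]{HKO}. Part $(i)$ has the following consequence. For $k=1$, part $(i)$ and this corollary are the universal limit laws conjectured in \cite{GHW}.

\begin{corollary}\label{c:gumbel}
For every density $f$, every fixed $k\ge1$ and every $s\in\R$,
$$
\P\Big(\max_{i\le n}n\mu\big(B_{R_k(X_i,\Bn)}(X_i)\big)\le\log n+(k-1)\log\log n-\log(k-1)!+s\Big)\to e^{-e^{-s}}.
$$
\end{corollary}

\section{Proofs}\label{sec:proofs}

The symbols $C^*$ and $c^*$ stand for positive constants that do not depend on $n$ and may change at each occurrence. We write $u_n\asymp v_n$ if $c^*v_n\le u_n\le C^*v_n$. Put $\nu:=n\mu$ and
$$
\gamma(m):=\frac{e^{-m}m^{k-1}}{(k-1)!},
$$
so that $b_n=n\gamma(a_n)$ and $\P(\Poi(m)\le k-1)=\int_m^\infty\gamma$. For $m\ge2k$ and $v\ge0$,
\begin{equation}\label{e:gamma}
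e^{-v}\le\frac{\gamma(m+v)}{\gamma(m)}\le e^{-v(1-k/m)}\le e^{-v/2},\qquad 0\le m+\log\gamma(m)\le k\log\frac{em}{k}.
\end{equation}
For all $m\ge0$ we also have
\begin{equation}\label{e:chernoff}
\E\,e^{-\Poi(m)}\le e^{-m/2},\qquad\P(\Poi(m)\le k)\le e^{k-m/2}.
\end{equation}

\subsection{An estimate for the Laplace functional}

A \emph{$k$-ball} of a finite set $\omega$ is a pair $(x,r)$ with $x\in\omega$ and $r=R_k(x,\omega)<\infty$. We identify it with $B_r(x)$. The corresponding open ball contains at most $k$ points of $\omega$, its center included. The $k$-balls of $\omega$ that are disjoint from a given set $A$ depend only on $\omega\setminus A$.

The first lemma is a form of the cone argument of \cite{stone}.

\begin{lemma}\label{l:cone}
There is a constant $D=D(d)\ge1$ with the following property. Let $\mathcal F$ be a family of balls $B_{r_z}(z)$, $r_z>0$, with distinct centers $z\in\omega$, such that $|\omega\cap B^\circ_{r_z}(z)|\le k$.

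\noindent$(i)$ For all $x\in\X$ and $r>0$, at most $Dk$ members of $\mathcal F$ with radius at least $r$ meet $B_{3r}(x)$.

\noindent$(ii)$ The family $\mathcal F$ contains at least $|\mathcal F|/(Dk)$ pairwise disjoint balls.
\end{lemma}

\begin{proof}
$(i)$ Take $x=0$. On the torus, represent each center by a lift of minimal norm, and note that toroidal distances are at most the distances between lifts. Consider only the centers of the balls in question; they satisfy $r_z\ge\max(r,\|z\|-3r)$.

Cover $\{\|z\|\le6r\}$ by a bounded number of sets of diameter less than $r$. Each of these contains at most $k$ centers. Cover $\{\|z\|>6r\}$ by a bounded number of cones, in each of which any two unit vectors are within distance $1/2$. If $z'$ is a center of maximal norm in such a cone and $z$ is another center there, then
$$
\|z'-z\|\le\|z'\|-\|z\|+\tfrac12\|z\|<\|z'\|-3r\le r_{z'}.
$$
So each cone also contains at most $k$ centers.

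$(ii)$ Select a smallest ball, discard the at most $Dk$ balls that meet it (itself included), and repeat.
\end{proof}

For $(x,r)$ with $m(x,r):=\nu(B_r(x))>0$, let $Y_1,\dots,Y_{k-1}$ be i.i.d.\ with law $\mu(\cdot\,|\,B_r(x))$ and independent of $\Pn$. Set
$$
\Pn^{x,r}:=(\Pn\setminus B_r(x))\cup\{x,Y_1,\dots,Y_{k-1}\}.
$$
Spheres are $\mu$-null, so every point almost surely has a unique $k$th neighbor. We apply the multivariate Mecke formula \cite[Theorem 4.4]{LP} to a center $x$ and its $k$th neighbor $y$. With $r=\dist(x,y)$, this gives, for $\phi\ge0$,
\begin{equation}\label{e:mecke}
\E\sum_{(x,r)\ k\text{-ball of }\Pn}\phi(x,r,\Pn)=\iint\E\big[\phi(x,r,\Pn^{x,r}\cup\{y\})\big]\gamma(m(x,r))\,\nu(\mathrm dy)\nu(\mathrm dx).
\end{equation}
Let $\Lambda_n$ be the intensity measure of the $k$-balls of $\Pn$. The function $m(x,\cdot)$ is continuous. With $\varrho_n(x,m):=\min\{r:m(x,r)\ge m\}$, the quantile transform therefore yields
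\begin{equation}\label{e:Lambda}
\int\phi\dif\Lambda_n=n\int_\X\int_0^n\phi\big(x,\varrho_n(x,m)\big)\gamma(m)\dif m\,\mu(\mathrm dx).
\end{equation}

Two local quantities control the dependence between $k$-balls. First, let $M_{x,r}$ be the number of $i\le k-1$ for which $B_r^\circ(Y_i)$ contains at most $k$ points of $\Pn^{x,r}$. Second, fix a finite set $V\subset\{v\in\R^d:\|v\|\le5/2\}$ such that every vector of norm at most $5/2$ is at distance less than $1/4$ from $V$. For $r\le r_0$, let $F_{x,r}$ be the event that one of the balls $B_{r/4}(x+rv)$, $v\in V$, contains at most $k$ points of $\Pn$. For $r>r_0$, let $F_{x,r}$ be the sure event. For $\lambda\ge0$, define
\begin{equation}\label{e:eps}
\vep_\lambda(x,r):=\E\big[e^{\lambda M_{x,r}}-1\big]+3\big(e^{5Dk\lambda}-1\big)\P(F_{x,r})\le4e^{5Dk\lambda}.
\end{equation}

\begin{proposition}\label{p:main}
Let $G:\X\times(0,\infty)\to[-\lambda,\lambda]$ be Borel, and let $S$ be the sum of $G$ over the $k$-balls of $\Pn$. Then
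$$
\Big|\log\E e^S-\int(e^G-1)\dif\Lambda_n\Big|\le\int|e^G-1|\,\vep_\lambda\dif\Lambda_n .
$$
\end{proposition}

\begin{proof}
\emph{Step 1: an identity.} Order the $k$-balls of a configuration by decreasing radius, breaking ties lexicographically by their centers. Let $S_{\prec x}(\omega)$ be the sum of $G$ over the $k$-balls of $\omega$ that precede the one centered at $x$. Let $S_t$ be the sum of $G$ over the $k$-balls of $\Pn$ with radius at least $t$, and put $Z(t):=\E e^{S_t}$. Since $|S_t|\le\lambda|\Pn|$, all expectations below are finite and $Z(t)\ge e^{-\lambda n}$. Telescoping gives
$$
e^{S_t}-1=\sum_{(x,r)\ k\text{-ball of }\Pn}\one\{r\ge t\}\big(e^{G(x,r)}-1\big)e^{S_{\prec x}(\Pn)}.
$$
Write $r=\dist(x,y)$ and $N(x,y):=\E\exp\{S_{\prec x}(\Pn^{x,r}\cup\{y\})\}$. By \eqref{e:mecke}, $Z(t)=1+\chi([t,\infty))$, where $\chi$ is the image under $(x,y)\mapsto r$ of the finite signed measure
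$$
\big(e^{G(x,r)}-1\big)N(x,y)\,\gamma(m(x,r))\,\nu(\mathrm dy)\nu(\mathrm dx).
$$
Spheres are null, so $\chi$ has no atoms. Hence $Z$ is continuous and of bounded variation, with $Z(\infty)=1$. The chain rule gives $\log Z(0)=\int Z(t)^{-1}\chi(\mathrm dt)$, that is,
$$
\log\E e^S=\iint\big(e^{G(x,r)}-1\big)\frac{N(x,y)}{Z(r)}\,\gamma(m(x,r))\,\nu(\mathrm dy)\nu(\mathrm dx).
$$
It remains to prove that $|N(x,y)/Z(r)-1|\le\vep_\lambda(x,r)$.

\emph{Step 2: the balls near $x$.} Fix $x$ and $y$. Write $\omega':=\Pn^{x,r}\cup\{y\}$, $M:=M_{x,r}$ and $F:=F_{x,r}$. For $j=2,3$, let $S^{(j)}$ be the sum of $G$ over the $k$-balls of $\Pn$ that have radius at least $r$ and are disjoint from $B_{jr}(x)$. It depends only on $\Pn\setminus B_{jr}(x)$. The configurations $\Pn$ and $\omega'$ agree outside $B_r(x)$, and almost surely no $k$-ball of $\Pn$ has radius exactly $r$. Thus
$$
S_r=S^{(2)}+\Sigma,\qquad S_{\prec x}(\omega')=S^{(2)}+\Sigma'.
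$$
Here $\Sigma$ and $\Sigma'$ are sums of $G$ over $k$-balls of $\Pn$ and $\omega'$, respectively, that have radius at least $r$ and meet $B_{2r}(x)$. The ball centered at $x$ does not occur in $\Sigma'$. By Lemma \ref{l:cone},
\begin{equation}\label{e:Dk}
|\Sigma|,\ |\Sigma'|,\ |S^{(2)}-S^{(3)}|\le Dk\lambda.
\end{equation}
We claim that
\begin{equation}\label{e:offF}
\Sigma=0\quad\text{and}\quad|\Sigma'|\le\lambda M\qquad\text{on }F^c.
\end{equation}

For this we may assume $r\le r_0$. Let $B_{r'}(z)$ be a ball occurring in $\Sigma$ or $\Sigma'$, and put $s:=\dist(x,z)$. Then $r'\ge r$ and $s-r'\le2r$.

Suppose first that $s\ge r$. Let $\ell:=\max(s-r',r)$, so that $r\le\ell\le2r$ and $[\ell,\ell+r]\subset[s-r',s+r']$. Let $w$ be the point at distance $\ell+r/2$ from $x$ on the ray through $z$, using a nearest lift of $z$ on the torus. Then $B^\circ_{r/2}(w)$ is contained in $B^\circ_{r'}(z)$ and is disjoint from $B_r(x)$. On this set $\Pn$ and $\omega'$ agree, so it contains at most $k$ points of $\Pn$. As $\dist(x,w)\le5r/2$, the event $F$ occurs.

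Now suppose $s<r$. If the ball occurs in $\Sigma$, the same conclusion holds with $w=z$. If it occurs in $\Sigma'$, then $z$ is one of the $Y_i$, and it is counted by $M$. This proves \eqref{e:offF}.

\emph{Step 3: decoupling.} Put $W:=e^{S^{(2)}}$ and $K:=e^{Dk\lambda}$. The variable $M$ depends only on the $Y_i$ and on $\Pn\cap B_{2r}(x)$, so it is independent of $W$. Likewise, $F$ is independent of $S^{(3)}$. By \eqref{e:Dk},
$$
\E[W\one_F]\le K\,\E\big[e^{S^{(3)}}\big]\P(F)\le K^2\,\P(F)\,\E W.
$$
Let $p_1:=\E[e^{\lambda M}-1]\le K$ and $p_2:=(K-1)K^2\P(F)$. From \eqref{e:Dk} and \eqref{e:offF},
$$
|Z(r)-\E W|\le p_2\,\E W,\qquad|N(x,y)-\E W|\le(p_1+p_2)\,\E W .
$$
Also $\E W\le KZ(r)$ by \eqref{e:Dk}, and so the first inequality gives $\E W/Z(r)\le1+p_2K$. Therefore
$$
\Big|\frac{N(x,y)}{Z(r)}-1\Big|\le(p_1+2p_2)\frac{\E W}{Z(r)}\le p_1(1+p_2K)+2p_2K\le p_1+3p_2K^2\le\vep_\lambda(x,r).\qedhere
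$$
\end{proof}

We now estimate the local error.

\begin{lemma}\label{l:local}
Fix $\lambda>0$ and write $m=m(x,r)$.

\noindent$(i)$ Let $(k_n)$ be bounded, and let $x$ be a Lebesgue point of $f$ with $f(x)>0$. If $r\to0$ and $m\to\infty$ as $n\to\infty$, then $\vep_\lambda(x,r)\to0$.

\noindent$(ii)$ There are $c,C>0$, depending only on $d$, $\kappa$ and $\lambda$, such that
$$
\vep_\lambda(x,r)\le C\big(km^{-d}+e^{-cm}\big)
$$
whenever $B_r(x)$ is $\kappa$-flat and $k\le cm$.
\end{lemma}

\begin{proof}
Let $t_i:=\dist(x,Y_i)/r$, which is less than $1$ almost surely. Let $N_i$ be the number of points of $\Pn$ in $B_r^\circ(Y_i)\setminus B_r(x)$. Consider a chord of $B_r(Y_i)$ parallel to $Y_i-x$, of length $\ell\le2r$. Its part outside $B_r(x)$ has length $\min(\ell,t_ir)\ge\ell t_i/2$. By Fubini's theorem,
\begin{equation}\label{e:lens}
\Leb\big(B_r^\circ(Y_i)\setminus B_r(x)\big)\ge\tfrac12t_i\,\theta_dr^d.
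\end{equation}

$(i)$ At a Lebesgue point with $f(x)>0$, we have
$$
\frac{\nu(A)}m=\frac{\Leb(A)}{\theta_dr^d}+o(1)
$$
uniformly over Borel sets $A\subset B_{3r}(x)$. Hence $\P(F_{x,r})\to0$ by \eqref{e:chernoff}. If $i$ is counted by $M_{x,r}$, then $N_i\le k$. For fixed $t\in(0,1)$, it follows from \eqref{e:lens} and \eqref{e:chernoff} that
$$
\E M_{x,r}\le\sum_{i<k}\big[\P(t_i\le t)+\P(t_i>t,\ N_i\le k)\big]\le kt^d+o(1).
$$
Since $t$ is arbitrary and $M_{x,r}\le k$ is bounded, the claim follows.

$(ii)$ For $A\subset B_{3r}(x)$, the ratio $\nu(A)/m$ is now within a factor $\kappa$ of $\Leb(A)/(\theta_dr^d)$. So \eqref{e:chernoff} gives
$$
\P(F_{x,r})\le|V|\exp\big\{k-4^{-d}m/(2\kappa)\big\}.
$$
If $c$ is small, the second term in \eqref{e:eps} is therefore at most $Ce^{-cm}$.

For the first term, let $I_i$ be the number of $j\ne i$ with $t_j\le t_i$, and let $J_i$ be the number of $j\ne i$ with $t_j\ge1-t_i$. The ball $B_r^\circ(Y_i)$ contains $x$, $Y_i$, at least $k-2-J_i$ other points $Y_j$, and $N_i$ further points of $\Pn^{x,r}$. Thus $N_i\le J_i$ whenever $i$ is counted by $M_{x,r}$. If $i$ is the counted index with the largest $t_i$, then also $M_{x,r}\le1+I_i$. Consequently,
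$$
e^{\lambda M_{x,r}}-1\le\sum_{i<k}e^{\lambda(1+I_i)+J_i-N_i}.
$$
Condition on $Y_i$ and write $t=t_i$. Then $N_i$ is independent of $(I_i,J_i)$, and $e^{-N_i}$ has conditional mean at most $e^{-tm/(4\kappa)}$ by \eqref{e:lens} and \eqref{e:chernoff}. For $j\neq i$ we have $\P(t_j\le t)\le\kappa t$ and $\P(t_j\ge1-t)\le\kappa dt$. Hence the conditional mean of $e^{\lambda I_i+J_i}$ is at most
$$
\big(1+e^{\lambda+1}\kappa(d+1)t\big)^k\le e^{tm/(8\kappa)},
$$
provided $c$ is small. The density of $t_i$ is at most $\kappa d\,t^{d-1}$, so
$$
\E\big[e^{\lambda M_{x,r}}-1\big]\le ke^\lambda\kappa d\int_0^\infty t^{d-1}e^{-tm/(8\kappa)}\dif t\le Ckm^{-d}.\qedhere
$$
\end{proof}

From now on we treat three cases together:
\begin{itemize}
\item[(a)] $\xi_n:=L_{k,n}$, under (A);
\item[(b)] $\xi_n:=L_{k,n}$, under (B) and $\liminf b_n>0$;
\item[(c)] $\xi_n:=\Lt$, under the assumptions of Theorem \ref{t:eucl}.
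\end{itemize}
In each case, $\xi_n$ is a measurable image of the $k$-balls in $\mathcal E_n:=\{(x,r):r\ge r_n(x)\}$. Here $r_n(x):=\varrho_n(x,a_n+s_0)$ in (a) and (b), and $r_n(x):=((a_n+s_0)/(n\theta_d))^{1/d}$ in (c). We extend the notation $\beta_n:=\E\xi_n(E_0)=\Lambda_n(\mathcal E_n)$ to all three cases.

The masses $m_n(x):=m(x,r_n(x))$ satisfy $m_n(x)\asymp a_n$ uniformly in $x$, and $k=o(a_n)$. So \eqref{e:Lambda} and \eqref{e:gamma} give
\begin{equation}\label{e:beta}
\beta_n\asymp n\int\gamma(m_n(x))\,\mu(\mathrm dx)\le ne^{-c^*a_n}.
\end{equation}
In (a) and (b), the measure $\E L_{k,n}/b_n$ has density $(1+u/a_n)^{k-1}\one\{u\le n-a_n\}$ with respect to $\pi$. This density tends to $1$ and is at most $e^{|u|/2}$ for large $n$. Hence
\begin{equation}\label{e:TV}
\E L_{k,n}/b_n\to\pi\quad\text{in total variation},
\end{equation}
and in particular $\beta_n\sim e^{-s_0}b_n$. In (b) and (c), \eqref{e:beta} forces $a_n=O(\log n)$, and hence $k=o(\log n)$.

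\begin{proposition}\label{p:laplace}
In each of the cases {\rm(a)--(c)}, and for every $\lambda>0$,
$$
\sup_{0<\|g\|_\infty\le\lambda}\frac{\big|\log\E e^{\xi_n(g)}-\E\xi_n(e^g-1)\big|}{\|g\|_\infty^2}=o(\beta_n),
$$
where $g$ ranges over Borel functions on $E_0$.
\end{proposition}

\begin{proof}
Both $e^t-1$ and $\vep_t$ are convex in $t$ and vanish at $t=0$. For $t=\|g\|_\infty\le\lambda$, this gives $(e^t-1)\vep_t\le(t/\lambda)^2(e^\lambda-1)\vep_\lambda$. By Proposition \ref{p:main}, it thus suffices to prove that
\begin{equation}\label{e:goal}
\int_{\mathcal E_n}\vep_\lambda\dif\Lambda_n=o(\beta_n).
\end{equation}
In (a) and (b), by \eqref{e:Lambda}, the integral is at most
\begin{equation}\label{e:dom}
C^*b_n\int_\X\int_{s_0}^{n-a_n}\vep_\lambda\big(x,\varrho_n(x,a_n+u)\big)e^{-u/2}\dif u\,\mu(\mathrm dx).
\end{equation}

In case (a), $\vep_\lambda$ is bounded by \eqref{e:eps}. Moreover, $\mu$-almost every $x$ is a Lebesgue point with $f(x)>0$. For such $x$ and fixed $u$, we have $\varrho_n(x,a_n+u)\to0$ because $a_n=o(n)$. Lemma \ref{l:local}$(i)$ and dominated convergence give \eqref{e:goal}.

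In case (b), use the definition of tameness with $t=2a_n/n$. If $x$ lies outside the exceptional set and $u\le a_n$, then the ball of radius $\varrho_n(x,a_n+u)$ about $x$ is $\kappa$-flat. On these pairs $(x,u)$, Lemma \ref{l:local}$(ii)$ shows that $\vep_\lambda\to0$ uniformly. By \eqref{e:eps}, the other pairs contribute to \eqref{e:dom} at most
$$
C^*b_n\,e^{5Dk\lambda}\big((a_n/n)^\alpha+e^{-a_n/2}\big).
$$
This is $o(b_n)$, since $k=o(a_n)$ and $a_n=O(\log n)$.

In case (c), all balls of radius at most $r_0$ are $\kappa$-flat for a fixed $\kappa$. Lemma \ref{l:local}$(ii)$ again applies uniformly to those in $\mathcal E_n$. Balls of larger radius have $\nu$-measure at least $c^*n$. By \eqref{e:chernoff} and \eqref{e:eps}, they contribute at most $4ne^{5Dk\lambda+k-c^*n}=o(1)$.
\end{proof}

\subsection{De-Poissonization}

Let $\Xi(\omega)$ be the set of $k$-balls of $\omega$ that belong to $\mathcal E_n$. We couple all samples by setting $\mathcal P_t=\{X_1,\dots,X_{\Pi(t)}\}$, where $\Pi$ is a unit-rate Poisson counting process independent of $(X_i)$.

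\begin{proposition}\label{p:depois}
In each of the cases {\rm(a)--(c)}, let $0<c_n=O(\beta_n)$ and $\liminf c_n^2/\beta_n>0$. Then, for every $\vep>0$,
$$
\frac{\beta_n}{c_n^2}\log\P\big(|\Xi(\Pn)\triangle\Xi(\Bn)|\ge\vep c_n\big)\to-\infty.
$$
\end{proposition}

\begin{proof}
Put $\delta:=(c_n/\beta_n)(\beta_n/n)^{1/3}$. By \eqref{e:beta}, $\delta\le C^*e^{-c^*a_n}$. Let $\mathcal P^\pm:=\mathcal P_{n(1\pm\delta)}$ and $\D:=\mathcal P^+\setminus\mathcal P^-$. Then $\D$ is a Poisson process with intensity $2\delta\nu$, independent of $\mathcal P^-$. Let $A_n$ be the event that $k<|\mathcal P^-|\le n\le|\mathcal P^+|$. Chernoff bounds give, for large $n$,
$$
\P(A_n^c)\le3e^{-n\delta^2/4},\qquad\text{where}\qquad n\delta^2=\frac{c_n^2}{\beta_n}\Big(\frac n{\beta_n}\Big)^{1/3}.
$$
Since $n/\beta_n\to\infty$, the event $A_n^c$ is negligible on the required scale.

On $A_n$, both $\omega=\Pn$ and $\omega=\Bn$ satisfy $\mathcal P^-\subset\omega\subset\mathcal P^+$. For $x\in\mathcal P^-$ we have $R_k(x,\omega)\le R_k(x,\mathcal P^-)$, with equality unless the $k$-ball of $\mathcal P^-$ at $x$ contains a point of $\D$. Hence
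$$
|\Xi(\omega)\triangle\Xi(\mathcal P^-)|\le2V_1+V_2(\omega).
$$
Here $V_1$ counts the balls of $\Xi(\mathcal P^-)$ that contain a point of $\D$, and $V_2(\omega)$ counts the balls of $\Xi(\omega)$ with center in $\D$.

Let $U_1$ be the largest number of pairwise disjoint balls among those counted by $V_1$. Let $U_2$ be the largest number of pairwise disjoint balls $B_{r_n(x)}(x)$ with $x\in\D$ and $|\mathcal P^-\cap B^\circ_{r_n(x)}(x)|\le k-1$. Lemma \ref{l:cone}$(ii)$ gives $V_1\le DkU_1$. Applied to the balls $B_{r_n(x)}(x)$ about the centers counted by $V_2(\omega)$, it also gives $V_2(\omega)\le DkU_2$. So on $A_n$, the event in the proposition implies
$$
\max(U_1,U_2)\ge j:=\lceil\vep c_n/(6Dk)\rceil .
$$

We now count ordered $j$-tuples of disjoint balls of either type with the multivariate Mecke formula. It is applied to the centers and, for $U_1$, also to their $k$th neighbors. Conditions that concern disjoint balls are independent, so the expected number of tuples is at most $w_i^j$, where
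\begin{align*}
w_1&:=n\int_\X\int_{m_n(x)}^\infty2\delta m\,\gamma((1-\delta)m)\dif m\,\mu(\mathrm dx),\\
w_2&:=2\delta n\int_\X\int_{m_n(x)}^\infty\gamma((1-\delta)m)\dif m\,\mu(\mathrm dx).
\end{align*}
Therefore $\P(U_i\ge j)\le w_i^j/j!$. Using $\gamma((1-\delta)m)\le e^{\delta m}\gamma(m)$ and $\delta a_n\to0$, together with \eqref{e:gamma} and \eqref{e:beta}, we obtain
$$
w_1+w_2\le C^*\delta a_n\beta_n\le c_ne^{-c^*a_n}
$$
for large $n$. It follows that
$$
\P(U_i\ge j)\le(ew_i/j)^j\le\big(C^*ke^{-c^*a_n}\big)^j\le e^{-c^*a_nj/2}.
$$
Finally, $a_nj/c_n\to\infty$ because $k=o(a_n)$, and $c_n^2/\beta_n=O(c_n)$. This completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{t:LDP}, \ref{t:MDP}, \ref{t:eucl} and \ref{t:poisson}, and Corollary \ref{c:gumbel}}

\begin{proof}[Proof of Theorem \ref{t:LDP}]
Let $\mathcal W$ be the space of bounded Borel functions on $E_0$. By Proposition \ref{p:laplace} and \eqref{e:TV},
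$$
b_n^{-1}\log\E e^{L_{k,n}(g)}\to\Psi(g):=\pi(e^g-1),\qquad g\in\mathcal W.
$$
The limit is finite and differentiable on every finite-dimensional subspace. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, each vector $(L_{k,n}(g_i)/b_n)_{i\le j}$ satisfies the LDP, with the corresponding Legendre transform as good rate function. Moreover,
$$
|L_{k,n}(g)-\LB(g)|\le\|g\|_\infty\,|\Xi(\Pn)\triangle\Xi(\Bn)|.
$$
By Proposition \ref{p:depois} with $c_n=b_n$, the binomial vectors are exponentially equivalent to the Poisson ones. Hence they satisfy the same LDP \cite[Theorem 4.2.13]{DZ}.

The Dawson--G\"artner theorem \cite[Theorem 4.6.9]{DZ} combines these finite-dimensional LDPs into an LDP on the algebraic dual of $\mathcal W$, with the topology of pointwise convergence. Its good rate function is
$$
\Psi^*(\rho):=\sup_{g\in\mathcal W}\{\rho(g)-\Psi(g)\}.
$$
Suppose $\Psi^*(\rho)<\infty$, so that $t\rho(g)\le\Psi^*(\rho)+\Psi(tg)$ for all $t$ and $g$. For $g\ge0$, letting $t\to-\infty$ shows that $\rho(g)\ge0$. If $g_i\downarrow0$, then $\limsup_i\rho(g_i)\le\Psi^*(\rho)/t$ for every $t>0$, so $\rho(g_i)\to0$. By the Daniell--Stone theorem, $\rho$ is a finite measure. The LDP therefore restricts to $M_+(E_0)$; see \cite[Lemma 4.1.5]{DZ}.

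It remains to identify $\Psi^*$ on $M_+(E_0)$. If $\rho$ charges a $\pi$-null set $A$, then $g=t\one_A$ shows that $\Psi^*(\rho)=\infty$. Otherwise, the identity $\sup_s\{ys-e^s+1\}=y\log y-y+1$ gives $\Psi^*(\rho)\le H(\rho\,|\,\pi)$. Taking for $g$ the truncations of $\log(\mathrm d\rho/\mathrm d\pi)$ gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:MDP}]
Let $g\in\mathcal W$ and $g_n:=(c_n/b_n)g$. By Proposition \ref{p:laplace} and \eqref{e:TV},
$$
\log\E e^{L_{k,n}(g_n)-\E L_{k,n}(g_n)}=\E L_{k,n}(e^{g_n}-1-g_n)+o(c_n^2/b_n)=\frac{c_n^2}{b_n}\Big(\frac12\pi(g^2)+o(1)\Big).
$$
We repeat the previous proof with $\Psi(g)=\pi(g^2)/2$, using Proposition \ref{p:depois} for the present $c_n$. If $\Psi^*(\rho)<\infty$, then $|\rho(g)|^2\le2\Psi^*(\rho)\,\pi(g^2)$ for all $g$. By the Riesz representation theorem, $\rho$ has a density $h\in L^2(\pi)$. For every $\rho$ of this form, $\Psi^*(\rho)=\pi(h^2)/2$.
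\end{proof}

\begin{proof}[Proof of Theorem \ref{t:eucl}]
Proposition \ref{p:laplace} with constant $g$ gives $\beta_n^{-1}\log\E e^{tT_{k,n}}\to e^t-1$. Part $(i)$ follows from the G\"artner--Ellis theorem.

For $(ii)$, let $m_n(x,u)$ be the $\nu$-measure of the ball about $x$ with volume $(a_n+u)/n$. For fixed $u\ge s_0$, uniform continuity of $f$ gives, uniformly in $x$,
$$
m_n(x,s_0)=(f(x)+o(1))a_n,\qquad m_n(x,u)-m_n(x,s_0)=(f(x)+o(1))(u-s_0).
$$
By the first relation and \eqref{e:gamma}, $\log\gamma(m_n(x,s_0))=-(f(x)+o(1))a_n$. For each $\vep>0$, the set $\{f<f_0+\vep\}$ has positive measure. So \eqref{e:beta} yields $\beta_n=ne^{-(f_0+o(1))a_n}$, and $\sigma_n(f\ge f_0+\vep)\to0$. By the second relation and \eqref{e:gamma},
$$
\int_{m_n(x,u)}^n\gamma\ \Big/\int_{m_n(x,s_0)}^n\gamma\ \to\ e^{-f(x)(u-s_0)}\quad\text{uniformly in }x.
$$
In view of \eqref{e:Lambda}, if $\sigma_n\to\sigma$, then $\E\Lt/\beta_n$ converges weakly to $\widetilde\pi:=\sigma\otimes f_0e^{-f_0(u-s_0)}\dif u$.

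The proof of Theorem \ref{t:LDP} now applies with $\widetilde\pi$ in place of $\pi$, and with $\mathcal W$ the space of bounded continuous functions. The supremum that defines $\Psi^*(\rho)$ for a finite measure $\rho$ is unchanged, because a bounded Borel function can be approximated in $L^1(\rho+\widetilde\pi)$ by continuous functions with the same bound. Binomial input is covered in both parts by Proposition \ref{p:depois} with $c_n=\beta_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:poisson} and Corollary \ref{c:gumbel}]
$(i)$ Proposition \ref{p:laplace} and \eqref{e:TV} give $\E e^{L_{k,n}(g)}\to\exp\{b\pi(e^g-1)\}$ for every bounded Borel $g$. This proves the Poisson limit for $L_{k,n}$. Proposition \ref{p:depois}, with $c_n=1$ and $\vep=1$, gives $\P(L_{k,n}\ne\LB)\to0$.

For the corollary, take $a_n=\log n+(k-1)\log\log n-\log(k-1)!$. Then $b_n\to1$, and so $\P(\LB(E_0)=0)\to\exp(-e^{-s_0})$ for every $s_0$. The limit is continuous in $s_0$, and the claim follows.

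$(ii)$ Let $N:=L_{k,n}(E_0)$. With $g\equiv\log2$, Proposition \ref{p:laplace} gives $\log\E2^N=\E N+o(b_n)$. Since $\E N=O(b_n)\to0$, we get $\E[2^N-1-N]=o(b_n)$. The integrand is at least $\frac12N\one\{N\ge2\}$, so $\E[N\one\{N\ge2\}]=o(b_n)$. Hence $\P(N\ge2)=o(b_n)$, and
$$
\P\big(N=1,\ L_{k,n}(A)=1\big)=\E L_{k,n}(A)+o(b_n)
$$
uniformly over Borel sets $A\subset E_0$. Now apply \eqref{e:TV}.
\end{proof}

\subsection{Proof of Theorem \ref{t:sharp}}

The ``if'' parts are contained in Theorem \ref{t:LDP}. For the rest, note that $\{\rho:\rho(E_0)\ge x\}$ is weakly closed. By Jensen's inequality, $H(\cdot\,|\,\pi)\ge x\log x-O(x)$ on this set as $x\to\infty$. The LDP therefore fails as soon as
\begin{equation}\label{e:fail}
\limsup_{n\to\infty}b_n^{-1}\log\P\big(L_{k,n}(E_0)\ge xb_n\big)\ge-\tfrac12x\log x-Cx
\end{equation}
for all large $x$, with $C$ independent of $x$. We shall use the bound
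\begin{equation}\label{e:bin}
\P\big(\mathsf{Bin}(N,q)\ge j\big)\ge\binom Njq^j(1-q)^N\ge\Big(\frac{Nq}j\Big)^je^{-2Nq},
\end{equation}
valid for $1\le j\le N$ and $q\le1/2$. In the proofs of $(i)$ and $(ii)$, we set $j:=\lceil xb_n/k\rceil+1$. Since $k\le b_n$, we have $2\le j\le(x+2)b_n/k$.

\begin{proof}[Proof of $(i)$]
Suppose $k\ge c^*a_n$ along a subsequence. Put $m:=\max(a_n+s_0,k)\le C^*k$, and define $r$ by $n\theta_dr^d=m$. We have $b_n/n=\P(\Poi(a_n)=k-1)\to0$, so $jm=o(n)$. Hence the unit cube contains $j$ disjoint balls $B_{2r}(z_i)$ for large $n$.

Consider the event that, for each $i$, the ball $B_{2r}(z_i)$ contains exactly $k$ points of $\Pn$ and all of them lie in $B_r(z_i)$. Each of these $jk$ points then satisfies $r<R_k<\infty$, so $L_{k,n}(E_0)\ge jk\ge xb_n$. The event has probability
$$
\big(e^{-2^dm}m^k/k!\big)^j\ge e^{-2^dmj}\ge e^{-C^*(x+2)b_n},
$$
where $C^*$ does not depend on $x$. This proves \eqref{e:fail}.
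\end{proof}

\begin{proof}[Proof of $(ii)$]
Let $(k_n)$ be unbounded. By $(i)$, we may assume $k_n=o(a_n)$, so that $a_n\gamma(a_n)\to0$. For $\ell\ge2$, choose increasing indices $n=n_\ell$ at which
$$
k\ge\ell^2,\qquad 2^\ell a_n/n\le1/\ell,\qquad2^\ell a_n\gamma(a_n)\le1/\ell .
$$
With $n=n_\ell$ and $m:=a_n+s_0$, take $N:=\lfloor2^{-\ell}n/m\rfloor$ balls of volume $m/n$. The balls for all $\ell$ together have volume at most $1/2$. Add one more ball to bring the total volume to $1$. Place all the balls in $\R^d$ so that the distance between any two exceeds both of their diameters, and let $f$ be the indicator of their union.

Let $n=n_\ell$. Each ball of the $\ell$th group independently contains exactly $k$ points of $\Pn$ with probability
$$
q=\frac mk\,\gamma(m)\sim e^{-s_0}\frac{mb_n}{kn}.
$$
Suppose this happens for $j$ of them. The $k$th neighbor of a point in such a ball lies in another ball, so its $k$-ball contains the whole of its own ball. Hence $L_{k,n}(E_0)\ge jk\ge xb_n$.

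Now $Nq\sim2^{-\ell}e^{-s_0}b_n/k$, and our choice of $n_\ell$ ensures $q\to0$ and $j/N\to0$. For fixed $x$, \eqref{e:bin} gives
$$
\log\P\big(L_{k,n}(E_0)\ge xb_n\big)\ge-O(\ell b_n/k)=-o(b_n),
$$
which proves \eqref{e:fail}.
\end{proof}

\begin{proof}[Proof of $(iii)$]
We construct a Cantor set on which large $k$-balls tend to occur in pairs. Let $v,v'\in\R^2$ be unit vectors with $\langle v,v'\rangle=1/4$. For $\ell\ge2$, let $Q_\ell$ consist of the $4\ell$ points $10^{-i}v$ and $10^{-i}v'$ with $1\le i\le2\ell$. We call $i$ their \emph{index}. The set $Q_\ell$ has two properties.

First, if $z\in Q_\ell$ has index $i\le\ell$, then the $2\ell$ points with indices $i+1,\dots,i+\ell$ are strictly closer to $z$ than all other points of $Q_\ell\setminus\{z\}$. To see this, rescale by $10^i$. For $h\ge1$ and $t=10^{-h}$, the squared distances from $z$ to the two points of index $i+h$ are $1-2t+t^2$ and $1-t/2+t^2$. Both lie in $[1-2t,1-0.4t]$, and these intervals are disjoint and move to the right as $h$ increases. The remaining points, of index at most $i$, are at distance greater than $1$.

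Second, no circle or line contains more than $2\ell$ points of $Q_\ell$, because $Q_\ell$ lies on two lines.

Replace the points of $Q_\ell$ by closed discs of a common radius. Choose it so small that the discs lie in the unit disc, that their mutual distances exceed their diameter, and that the following two statements hold.
\begin{itemize}
\item If $z$ lies in a disc of index $i\le\ell$, then some ball about $z$ contains this disc and all discs with indices $i+1,\dots,i+\ell$, and misses all others.
\item No circle meets more than $2\ell$ of the discs.
\end{itemize}
The first is possible because the inequalities above are strict. The second follows by compactness, since a limit of circles is a circle, a line or a point.

Let the unit disc have level $1$. For $\ell\ge2$, obtain the discs of level $\ell$ by placing a scaled copy of this system of $4\ell$ discs inside each disc of level $\ell-1$. There are $n_\ell:=\prod_{i=2}^\ell4i$ discs of level $\ell$, and their mutual distances exceed their diameter. Let $\mu$ give mass $1/n_\ell$ to each of them, for all $\ell$. A circle meets at most a fraction $2^{1-\ell}$ of these discs, so it is $\mu$-null. Set
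$$
a_n:=2\ell+1-s_0\qquad\text{for }n_\ell\le n<n_{\ell+1}.
$$
Then $a_n\to\infty$ and $a_n=o(\log n)$, so $b_n\to\infty$ for each fixed $k$.

Let $n=n_\ell$, so that each disc of level $\ell$ contains a $\Poi(1)$ number of points. Fix a disc of level $\ell-1$. For $\ell/2\le i\le\ell$, let $G_i$ be the event that, among its subdiscs of level $\ell$,
\begin{itemize}
\item each of the two of index $i$ contains exactly one point;
\item those with indices $i+1,\dots,\ell$ are empty;
\item those with indices $\ell+1,\dots,\ell+i$ contain $k-1$ points in total.
\end{itemize}
On $G_i$, each of the two points of index $i$ is the center of a ball that has $\nu$-measure $2\ell+1=a_n+s_0$ and contains exactly $k$ points. Both points therefore contribute to $L_{k,n}(E_0)$.

The events $G_i$ are disjoint, and $\P(G_i)=e^{-2\ell-2}(2i)^{k-1}/(k-1)!$. So their union has probability $q\asymp\ell^ke^{-2\ell}$. The $N=n/(4\ell)$ discs of level $\ell-1$ behave independently, and
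$$
Nq\asymp n\ell^{k-1}e^{-2\ell}\asymp b_n.
$$
Applying \eqref{e:bin} with $j=\lceil xb_n/2\rceil$, we find for large $x$ and $\ell$ that
$$
\log\P\big(L_{k,n}(E_0)\ge xb_n\big)\ge-\big(\tfrac12xb_n+1\big)\log(C^*x)-C^*b_n,
$$
with $C^*$ independent of $x$. This is \eqref{e:fail}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BESY} Yu.~Baryshnikov, P.~Eichelsbacher, T.~Schreiber, and J.~E. Yukich. Moderate deviations for some point measures in geometric probability. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 44:422--446, 2008.

\bibitem{BSY} O.~Bobrowski, M.~Schulte, and D.~Yogeshwaran. Poisson process approximation under stabilization and Palm coupling. arXiv:2104.13261.

\bibitem{BS} R.~Boppana and J.~Spencer. A useful elementary correlation inequality. \emph{J. Combin. Theory Ser. A}, 50:305--307, 1989.

\bibitem{CHO} N.~Chenavier, N.~Henze, and M.~Otto. Limit laws for large $k$th-nearest neighbor balls. \emph{J. Appl. Probab.}, 59:880--894, 2022.

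\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, second edition, 1998.

\bibitem{ERS} P.~Eichelsbacher, M.~Rai\v c, and T.~Schreiber. Moderate deviations for stabilizing functionals in geometric probability. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 51:89--128, 2015.

\bibitem{ET} P.~Erd\H os and P.~Tetali. Representations of integers as the sum of $k$ terms. \emph{Random Structures Algorithms}, 1:245--261, 1990.

\bibitem{GHW} L.~Gy\"orfi, N.~Henze, and H.~Walk. The limit distribution of the maximum probability nearest-neighbour ball. \emph{J. Appl. Probab.}, 56:574--589, 2019. Numbering as in arXiv:1811.07133.

\bibitem{HKO} C.~Hirsch, T.~Kang, and T.~Owada. Large deviations for the volume of $k$-nearest neighbor balls. \emph{Electron. J. Probab.}, 28:1--27, 2023. Numbering as in arXiv:2210.12423.

\bibitem{HOOT} C.~Hirsch, M.~Otto, T.~Owada, and C.~Th\"ale. Large deviations for hyperbolic $k$-nearest neighbor balls. arXiv:2304.08744.

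\bibitem{HO} C.~Hirsch and T.~Owada. Large deviation principles for component counts in the dense regime. arXiv:2611.24729.

\bibitem{HW} C.~Hirsch and D.~Willhalm. Lower large deviations for geometric functionals in sparse, critical and dense regimes. arXiv:2304.12832.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{otto} M.~Otto. Poisson approximation of Poisson-driven point processes and extreme values in stochastic geometry. arXiv:2005.10116.

\bibitem{penrose97} M.~D. Penrose. The longest edge of the random minimal spanning tree. \emph{Ann. Appl. Probab.}, 7:340--361, 1997.

\bibitem{ST} Y.~Sakihara and K.~Tsunoda. Moderate deviations and laws of the iterated logarithm for geometric functionals in the sparse regime. arXiv:2609.14923.

\bibitem{stone} C.~J. Stone. Consistent nonparametric regression. \emph{Ann. Statist.}, 5:595--620, 1977.

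\end{thebibliography}

\end{document}
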